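\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{proposition}{Proposition}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}

\begin{document}
\title[Singular Zeros and Symmetry for the Mean Field Equation]{Singular Zeros and Axial Symmetry for the Mean Field Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Shi, Sun, Tian and Wei that even solutions of $\Delta u=\lambda(1-e^u)$ on $S^2$ are axially symmetric for $2<\lambda\leq 8$ and trivial for $\lambda=6$. A pointwise inequality shows that the difference of two distinct solutions has fewer than $\lambda-2$ singular zeros. This replaces the Sphere Covering Inequality, Bol's inequality and the counting of nodal domains.
\end{abstract}
\maketitle

\section{Introduction}
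Let $(S^2,g_0)$ be the unit sphere in $\RR^3$, with Laplacian $\Delta$ and normalized area form $d\omega$. We study the mean field equation
\begin{equation}\label{eq:alpha}
\frac{\alpha}{2}\Delta u+e^u-1=0\quad\text{on } S^2.
\end{equation}
Its solutions are the critical points, normalized by $\int_{S^2}e^u\,d\omega=1$, of
\[
J_\alpha(u)=\frac{\alpha}{4}\int_{S^2}|\nabla u|^2\,d\omega+\int_{S^2}u\,d\omega-\ln\int_{S^2}e^u\,d\omega .
\]
With $\lambda=2/\alpha$ the equation reads
\begin{equation}\label{eq:mf}
\Delta u=\lambda(1-e^u)\quad\text{on } S^2.
\end{equation}
Gui and Moradifam \cite{GM} showed that there is only the zero solution when $\frac12\leq\alpha<1$. For even solutions, Shi, Sun, Tian and Wei went down to $\alpha=\frac14$.

\begin{thm}[\cite{SSTW}]\label{main}
Suppose that $\frac14\leq\alpha<1$ and that $u$ solves \eqref{eq:alpha} with $u(-x)=u(x)$. Then $u$ is axially symmetric. If $\alpha=\frac13$, then $u\equiv0$.
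\end{thm}

The proof in \cite{SSTW} rests on two isoperimetric results: the Sphere Covering Inequality of \cite{GM}, and an eigenvalue estimate derived from Bol's inequality by rearrangement. To apply the first, one must also produce four simply connected nodal domains in a hemisphere. Gui, Hang and Moradifam \cite{GHM} shortened the derivation of the Sphere Covering Inequality from Bol's inequality. For $\alpha\geq\frac13$ the evenness hypothesis was weakened in \cite{GHMW} and \cite{GM2}, again by counting nodal domains with the Sphere Covering Inequality.

Our purpose is to prove Theorem \ref{main} without these tools. For $a\in\RR^3$ let $X_a(x)=a\times x$ be the Killing field of the rotations about $a$. Call a function $w$ \emph{admissible} if $w\not\equiv0$ and
\[
w=u-v\qquad\text{or}\qquad w=X_au,
\]
where $u,v$ solve \eqref{eq:mf}. Write $m(x)$ for the order of vanishing of $w$ at $x$. A zero is \emph{singular} if $m(x)\geq2$, that is, if $w(x)=0$ and $\nabla w(x)=0$. The only estimate we need is the following.

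\begin{lem}\label{count}
If $\lambda>2$ and $w$ is admissible, then
\[
N(w):=\sum_{w(x)=0}\big(m(x)-1\big)<\lambda-2 .
\]
\end{lem}

The lemma is proved by computing the Laplacian of
\[
\ln\big(|\nabla(u-v)|^2+2\lambda(e^{u/2}-e^{v/2})^2\big)
\]
and integrating over the sphere. The model for this is the work of Dong \cite{Dong}, who bounded the singular zeros of a Laplace eigenfunction $\phi$ with eigenvalue $\mu$ by means of $\ln(|\nabla\phi|^2+\frac{\mu}{2}\phi^2)$. We have not found the version for two solutions of a nonlinear equation in the literature.

From \cite{SSTW} we keep two ideas: a critical point of $u$ gives a plane of symmetry (Lemma \ref{reflect}), and the final contradiction comes from a cubic integral identity (Lemma \ref{cubic}). Proposition \ref{axial} is also due to them. All three statements are proved below. Comparing a solution with its mirror image is the method of \cite{GM}. Apart from calculus, we use only the analyticity of solutions, the Morse lemma and the Jordan curve theorem.

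The value $\alpha=\frac13$ is of interest in general relativity. Sun \cite{Sun} reduced Bartnik's rigidity problem \cite{Bar} for the Hawking mass of stable constant mean curvature spheres to uniqueness for \eqref{eq:alpha} at this value. In \cite[Section 5]{SSTW}, rigidity for spheres with a fixed point free isometric involution is deduced from Theorem \ref{main}. We do not repeat that deduction.

\section{Preliminaries}
For $p\in S^2$ let $\sigma_p(x)=x-2(x\cdot p)p$, and let $C_p=\{x\in S^2:x\cdot p=0\}$ be the great circle fixed by $\sigma_p$. The map $-\sigma_p$ is the half-turn about $p$. A function is \emph{even} if it is invariant under $x\mapsto-x$.

A function $u$ is axially symmetric exactly when $X_au\equiv0$ for some $a\neq0$. If $u$ is even, so is $X_au$. The reflection $\sigma_p$ commutes with the rotations about $p$ and reverses those about any $a\perp p$. Hence, if $u\circ\sigma_p=u$,
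\begin{equation}\label{eq:parity}
(X_pu)\circ\sigma_p=X_pu,\qquad (X_au)\circ\sigma_p=-X_au\quad\text{for } a\perp p.
\end{equation}

Solutions of \eqref{eq:mf} are real analytic, as are all smooth solutions of analytic elliptic equations \cite{Mor}. An admissible $w$ therefore vanishes to finite order at each of its zeros $x$. It also satisfies an equation $\Delta w+cw=0$ with $c$ smooth, so its lowest order Taylor term is harmonic. In a stereographic coordinate $z$ centered at $x$ this gives
\begin{equation}\label{eq:local}
w=\operatorname{Re}(bz^m)+O(|z|^{m+1}),\qquad m=m(x),\quad 0\neq b\in\CC .
\end{equation}
We use three consequences of this expansion.
\begin{itemize}
\item[(a)] The singular zeros are isolated, hence finite in number.
\item[(b)] If the half-turn about $x$ preserves $w$, then $m(x)$ is even. If it sends $w$ to $-w$, then $m(x)$ is odd.
\item[(c)] If $m(x)=2$, then by the Morse lemma the zero set near $x$ consists of two smooth arcs crossing at a right angle.
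\end{itemize}

\section{Integrability conditions for \eqref{eq:mf}}
We begin with the pointwise inequality. To an admissible $w$ associate
\[
Q=\begin{cases}
|\nabla w|^2+2\lambda\,(e^{u/2}-e^{v/2})^2&\text{if } w=u-v,\\[2pt]
|\nabla w|^2+\frac{\lambda}{2}\,e^uw^2&\text{if } w=X_au,
\end{cases}
\]
and in the second case put $v=u$. The function $Q$ is smooth and vanishes precisely at the singular zeros of $w$.

\begin{lem}\label{pointwise}
Wherever $Q>0$,
\begin{equation}\label{eq:pointwise}
\Delta\Big(\ln Q-\frac{u+v}{2}\Big)\geq-(\lambda-2)\frac{|\nabla w|^2}{Q}.
\end{equation}
\end{lem}

\begin{proof}
Suppose first that $w=u-v$. In a conformal coordinate write $g_0=\rho\,|dz|^2$, so that $\Delta=\frac4\rho\,\partial\bar\partial$ and $\Delta\ln\rho=-2$. Define real functions $f_1,f_2,h$ by
\[
e^{2f_1}=\tfrac{\lambda}{8}\rho e^u,\qquad e^{2f_2}=\tfrac{\lambda}{8}\rho e^v,\qquad h=\tfrac{\lambda-2}{8}\rho .
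\]
Then \eqref{eq:mf} becomes $\partial\bar\partial f_j=h-e^{2f_j}$, and therefore
\begin{equation}\label{eq:schwarz}
\bar\partial\big(\partial^2f_j-(\partial f_j)^2\big)=\partial h-2h\,\partial f_j .
\end{equation}
Put
\[
A=\partial(f_1-f_2),\qquad B=e^{f_1}-e^{f_2},\qquad T=\partial(f_1+f_2),\qquad S=\partial A-TA,
\]
and $E=|A|^2+B^2$. Note that $|A|^2=\frac{\rho}{16}|\nabla w|^2$ and $E=\frac{\rho}{16}Q$. Subtracting the two equations \eqref{eq:schwarz} gives $\bar\partial S=-2hA$. We also have
\[
\partial\bar A=-(e^{f_1}+e^{f_2})B,\qquad 2\,\partial B=TB+(e^{f_1}+e^{f_2})A .
\]
The terms containing $e^{f_1}+e^{f_2}$ cancel in $\partial E$, which leaves
\[
\partial E=\bar A\,\partial A+TB^2=S\bar A+TE .
\]
Thus $\partial(\ln E-f_1-f_2)=S\bar A/E$. Since $\bar\partial\bar A=\bar S+\bar T\bar A$ and $\bar\partial E=\bar SA+\bar TE$, we find $\bar\partial(\bar A/E)=\bar SB^2/E^2$. Hence
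\[
\partial\bar\partial(\ln E-f_1-f_2)=-\frac{2h|A|^2}{E}+\frac{|S|^2B^2}{E^2}\geq-\frac{2h|A|^2}{E}.
\]
The functions $\ln E-f_1-f_2$ and $\ln Q-\frac12(u+v)$ differ by a constant, so multiplying by $4/\rho$ gives \eqref{eq:pointwise}.

For $w=X_au$, let $R_t$ be the flow of $X_a$ and apply the first case to the solutions $u\circ R_t$ and $u$. As $t\to0$, their difference divided by $t$ converges smoothly to $w$, and the associated function $Q_t$ divided by $t^2$ converges smoothly to $Q$. So \eqref{eq:pointwise} passes to the limit.
\end{proof}

\begin{proof}[Proof of Lemma \ref{count}]
At a singular zero of order $m$, \eqref{eq:local} shows that the Taylor series of $Q$ begins with a positive multiple of $r^{2m-2}$, where $r=|z|$. Hence $\partial_r\ln Q=(2m-2)/r+O(1)$. Integrate \eqref{eq:pointwise} over $S^2$ with the discs $\{r<\varepsilon\}$ about these zeros removed, using the area form of $g_0$. By the divergence theorem, the left side tends to $-4\pi N(w)$ as $\varepsilon\to0$. Therefore
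\[
4\pi N(w)\leq(\lambda-2)\int_{S^2}\frac{|\nabla w|^2}{Q}<4\pi(\lambda-2),
\]
because $|\nabla w|^2\leq Q$, with strict inequality wherever $w\neq0$.
\end{proof}

The next two facts come from integration by parts. In the first we use the auxiliary function $G$ of \cite{FFGG}.

\begin{proposition}[\cite{SSTW}]\label{axial}
For $\lambda=6$, the only axially symmetric solution of \eqref{eq:mf} is $u\equiv0$.
\end{proposition}

\begin{proof}
We may assume that $u$ is a function of $t=x_3$. Then $G=(1-t^2)u'=\nabla x_3\cdot\nabla u$ vanishes at $t=\pm1$, and \eqref{eq:mf} says that $G'=6(1-e^u)$. Differentiating, we get $(1-t^2)G''=(G'-6)G$. Multiply by $t$ and integrate by parts:
\[
-6\int_{-1}^1tG\,dt=-\frac12\int_{-1}^1G^2\,dt-6\int_{-1}^1tG\,dt .
\]
So $G\equiv0$, and then $e^u\equiv1$.
\end{proof}

From now on $e_1,e_2,e_3$ is the standard basis of $\RR^3$ and $\varphi_i=X_{e_i}u$.

\begin{lem}[\cite{SSTW}]\label{cubic}
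Every solution of \eqref{eq:mf} satisfies $\int_{S^2}e^u\varphi_1\varphi_2\varphi_3=0$.
\end{lem}

\begin{proof}
Let $L=\Delta+\lambda e^u$. Killing fields commute with $\Delta$, so differentiating \eqref{eq:mf} once and twice gives $L\varphi_i=0$ and $L(X_{e_1}\varphi_2)=-\lambda e^u\varphi_1\varphi_2$. Integrate the last equation against $\varphi_3$ and use the self-adjointness of $L$.
\end{proof}

\section{Even solutions of \eqref{eq:mf}}
In this section $2<\lambda\leq8$ and $u$ is an even solution. By Lemma \ref{count}, every admissible function has $N(w)<6$.

\begin{lem}\label{mirror}
Let $w$ be admissible and even, with $w\circ\sigma_p=-w$. Then all singular zeros of $w$ lie on $C_p$.
\end{lem}

\begin{proof}
The function $w$ vanishes on $C_p$. Its normal derivative $p\cdot\nabla w$ on $C_p$ is odd under $x\mapsto-x$, so it vanishes at two antipodal points. These are singular zeros, and they contribute at least $2$ to $N(w)$.

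Suppose that $x\notin C_p$ is a singular zero. If $x\neq\pm p$, then $\pm x,\pm\sigma_px$ are four distinct singular zeros off $C_p$. If $x=\pm p$, then the half-turn $-\sigma_p$ sends $w$ to $-w$, so by (b) the order at both $p$ and $-p$ is at least $3$. In either case $N(w)\geq2+4=6$, a contradiction.
\end{proof}

\begin{lem}\label{reflect}
If $\nabla u(p)=0$, then $u\circ\sigma_p=u$.
\end{lem}

\begin{proof}
The function $w=u-u\circ\sigma_p$ is even and satisfies $w\circ\sigma_p=-w$. Since $\sigma_pp=-p$ and $u$ is even, $w(p)=0$ and $\nabla w(p)=0$. As $p\notin C_p$, Lemma \ref{mirror} forces $w\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $u$ is not axially symmetric. Then $X_au$ is admissible and even for every $a\neq0$.

\smallskip
\emph{Step 1. After a rotation, the critical points of $u$ are exactly $\pm e_1,\pm e_2,\pm e_3$.}

Let $p$ and $q\neq\pm p$ be critical points, and take $a\in C_p\cap C_q$. By Lemma \ref{reflect}, $\nabla u(a)$ is orthogonal to $p$ and $q$, so $a$ is critical too. Hence $u$, and with it $X_au$, is invariant under the half-turn $-\sigma_a$. By \eqref{eq:parity}, $X_au$ vanishes on $C_p\cup C_q$. Its common order at $a$ and $-a$ is even by (b), and is at most $3$ because $N(X_au)<6$. So the order is $2$. By (c),
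\begin{equation}\label{eq:cross}
p\perp q,\qquad\text{and}\qquad \{X_au=0\}=C_p\cup C_q\ \text{ near }\pm a .
\end{equation}
Now let $p$ be a maximum point and $q$ a minimum point of the nonconstant even function $u$. Then $p,q,a$ are orthonormal critical points. Any critical point other than $\pm p,\pm q,\pm a$ would be orthogonal to all three, so there is none.

\smallskip
\emph{Step 2. No $\varphi_i$ vanishes at a point where $x_1x_2x_3\neq0$.}

It suffices to treat $\varphi_3$. By Lemma \ref{reflect} and \eqref{eq:parity}, it is odd under both $\sigma_{e_1}$ and $\sigma_{e_2}$. By Lemma \ref{mirror}, its singular zeros lie in $C_{e_1}\cap C_{e_2}=\{\pm e_3\}$. In view of \eqref{eq:cross}, its zero set is therefore the disjoint union of $C_{e_1}\cup C_{e_2}$ and a compact smooth one-dimensional manifold. We show that this manifold is empty.

Otherwise it contains a closed curve $\gamma$. This curve lies in one of the four open lunes making up $\{x_1x_2\neq0\}$, and bounds a closed disc $D$ in that lune. The function $F=\varphi_1+i\varphi_3$ has no zero in the lune. Indeed, $x_1\varphi_1+x_2\varphi_2+x_3\varphi_3=0$ and $x_2\neq0$, so at a zero of $F$ all three $\varphi_i$ would vanish, giving a critical point of $u$ excluded by Step 1. The lune is simply connected, so there $F=|F|e^{i\Theta}$ with $\Theta$ smooth and real.

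As $F$ is real on $\gamma$, the function $\Theta$ is constant on $\gamma$. It therefore has a critical point $y$ in the interior of $D$. Put $\theta=\Theta(y)$ and $a=e_3\cos\theta-e_1\sin\theta$. Then
\[
X_au=\varphi_3\cos\theta-\varphi_1\sin\theta=|F|\sin(\Theta-\theta)
\]
has a singular zero at $y\notin C_{e_2}$. But $a\perp e_2$, so $X_au$ is odd under $\sigma_{e_2}$. This contradicts Lemma \ref{mirror}.

\smallskip
\emph{Step 3. Conclusion.}

By \eqref{eq:parity}, each $\sigma_{e_j}$ changes the sign of exactly two of the $\varphi_i$, so it preserves $\varphi_1\varphi_2\varphi_3$. By Step 2, this product has one strict sign on an open octant, and hence the same sign on all eight. This contradicts Lemma \ref{cubic}. So $u$ is axially symmetric. If $\alpha=\frac13$, then $\lambda=6$ and Proposition \ref{axial} gives $u\equiv0$.
\end{proof}

\section{A final remark}
The following observation is not used above, but it explains why Lemma \ref{pointwise} can take the place of the Sphere Covering Inequality. Let $\lambda>2$ and $w=u-v$. Let $D\subset S^2$ be a smooth disc with $w=0$ and $\nabla w\neq0$ on $\partial D$. By \eqref{eq:pointwise} and \eqref{eq:mf},
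\[
\Delta\ln Q\geq2-\frac{\lambda}{2}(e^u+e^v),
\]
with strict inequality where $w\neq0$. On $\partial D$ we have $w_{\nu\nu}+\kappa w_\nu=\Delta w=0$, where $\nu$ is the outer normal and $\kappa$ the geodesic curvature. Hence $\partial_\nu\ln Q=-2\kappa$. Integrating over $D$ as in the proof of Lemma \ref{count} and applying the Gauss--Bonnet formula, we obtain
\[
\lambda\int_D(e^u+e^v)>8\pi\big(1+N_D(w)\big),
\]
where $N_D(w)$ counts the singular zeros in $D$ with weight $m-1$. In particular the left side exceeds $8\pi$, which is the Sphere Covering Inequality for \eqref{eq:mf} on such discs.

\end{document}
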